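\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\les{\lesssim}\def\pr{\partial}\def\ep{\epsilon}\def\de{\delta}\def\De{\Delta}
\def\om{\omega}\def\Ga{\Gamma}\def\ga{\gamma}\def\Si{\Sigma}\def\ov{\overline}
\def\dk{\mathfrak d}\def\sn{\slashed\nabla}\def\sD{\slashed D}\def\Lb{\underline L}
\def\MM{\mathcal M}\def\AA{\mathcal A}\def\EE{\mathcal E}\def\DD{\mathcal D}
\def\GG{\mathcal G}\def\LL{\mathcal L}\def\WW{\mathcal W}\def\CC{\mathcal C}
\def\E{\mathbf E}\def\M{\mathbf M}\def\F{\mathbf F}\def\A{\mathbf A}\def\bS{\mathbf S}
\def\bb{\mathbf b}\def\bl{\mathbf l}\def\bn{\mathbf n}\def\EMF{\mathbf{EMF}}
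\def\fa{\mathfrak a}\def\fx{\mathfrak x}
\def\sE{\mathsf E}\def\sP{\mathsf P}\def\sK{\mathsf K}\def\sN{\mathsf N}
\def\Op{\mathrm{Op}}\def\Mt{\MM_{\mathrm{trap}}}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}
\newcommand\step[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Teukolsky equations in $C^1$ perturbations of Kerr]{Energy-Morawetz estimates for Teukolsky equations\\ in $C^1$ perturbations of Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish energy and Morawetz estimates for the Teukolsky wave/transport system of spin $\pm2$ in perturbations of any subextremal Kerr spacetime, at the level of the basic energy. The perturbation only has to be small in a weighted $C^1$ norm that is integrable in time, and we show that integrability cannot be dropped. The earlier estimates, due to Ma and Szeftel, hold after at least $11$ commutations and assume control of $15$ derivatives of the perturbation. Under their assumptions we obtain their estimate at every order $0\le k\le14$, without the additional hypothesis and terms that they use for spin $-2$. The only result on low frequencies that we quote is qualitative mode stability.
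\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kerr stability and Teukolsky equations}

The Kerr metrics are solutions of the Einstein vacuum equations indexed by a mass $m$ and a rotation parameter $a$. We consider the subextremal range $|a|<m$ and write, in Boyer--Lindquist coordinates $(t,r,\theta,\phi)$,
\[
\De=r^2-2mr+a^2=(r-r_+)(r-r_-),\qquad |q|^2=r^2+a^2\cos^2\theta,\qquad r_-<r_+ .
\]
Their nonlinear stability was proved for $|a|\ll m$ by Klainerman--Szeftel, Giorgi--Klainerman--Szeftel and Shen, see \cite{KS,GKS}. It was recently proved for all $|a|<m$ by Hintz \cite{Hi} and by Szeftel \cite{Sz1,Sz2}, for different classes of data. The proof in \cite{Sz1} relies on the energy-Morawetz estimates of Ma--Szeftel \cite{MS26} for the Teukolsky equations \cite{Teu}, which govern the extreme curvature components. This paper asks how much regularity and decay those estimates really need.

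\subsection{Teukolsky wave/transport system}

Following Ma \cite{Ma}, the Teukolsky equation of spin $s=\pm2$ is studied together with two of its derivatives in a principal null direction $Y$. This gives three unknowns $u_0,u_1,u_2$, subject to three wave equations and two transport equations, schematically
\begin{equation}\label{intro}
\square u_p=(\text{linear coupling terms})+F_p,\qquad Y(ru_p)=r^{-1}u_{p+1}+N_p .
\end{equation}
The precise equations are \eqref{W}--\eqref{T} below.

\subsection{State of the art on energy-Morawetz estimates for Teukolsky equations}

\subsubsection{Teukolsky equations in Kerr}
Mode stability is due to Whiting \cite{Wh}, and to \cite{AMPW,TdC} on the real axis. Energy-Morawetz estimates were obtained in \cite{DHR1} for $a=0$, in \cite{Ma,DHR2} for $|a|\ll m$, and by Shlapentokh-Rothman--Teixeira da Costa \cite{SRT} for $|a|<m$. Sharp decay for $|a|<m$ is due to Millet \cite{Mi}.

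\subsubsection{Perturbations of Kerr}
The case $|a|\ll m$ is treated in \cite{GKS}. For $|a|<m$, the main theorem of \cite{MS26} controls $k$ derivatives of the unknowns in the energy and Morawetz norms, with $k=11$ for $s=+2$ and $k=14$ for $s=-2$. It assumes decay of $15$ derivatives of the perturbation. For $s=-2$ it also assumes a separate equation for the curvature component $\underline A$ near the horizon, and its right-hand side contains further terms. Szeftel \cite{Sz1,Sz2} adapts the estimates to his bootstrap spacetimes and extends them to higher orders $k\ge11$. As explained in \cite[Remark 7.2]{MS26}, the lower bound on $k$ comes from an estimate in Kerr, derived from \cite{Mi}, that loses derivatives.

For the scalar wave equation we refer to \cite{DRSR,HK} in Kerr, and to \cite{LT,DHRT,MS24} for perturbations and quasilinear problems. The unconditional estimate of \cite{MS24} holds after one commutation. Stationary axisymmetric $C^1$ perturbations are considered in \cite{SRTo}.

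\subsection{First version of the main result}

\begin{theorem}[Main theorem, rough version]\label{thm:rough}
Let $|a|<m$ and $s=\pm2$. Consider \eqref{intro} on a perturbation of Kerr that is small in a weighted $C^1$ norm, integrable in time. Then the energy and Morawetz norms of $u_0,u_1,u_2$, with no commutation, are bounded by their initial energy and by the natural norms of the sources, uniformly in the time interval.
\end{theorem}

The precise version is Theorem \ref{thm:main}. It is complemented by two results.
\begin{itemize}
\item Under the assumptions of \cite{MS26} on the spacetime, the estimate of that paper holds for both spins and all $0\le k\le14$, with no hypothesis on $\underline A$ and no additional terms (Theorem \ref{thm:MS}).
\item Integrability in time is necessary. For instance, the estimate fails for some smooth perturbations that decay like $\ep/\tau$ with all their derivatives (Proposition \ref{prop:sharp}).
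\end{itemize}

\begin{remark}
The proof of Theorem \ref{thm:main} uses none of the estimates of \cite{MS24,MS26}. The cases $k\ge1$ of Theorem \ref{thm:MS} do use the conditional higher order estimates of \cite{MS26}, and for those we keep the assumptions on $15$ derivatives. Our constants come from a compactness argument and are not explicit.
\end{remark}

\subsection{Strategy of the proof}

As in Metcalfe--Sterbenz--Tataru \cite{MST}, we combine a high frequency estimate with the absence of eigenvalues and resonances.

\subsubsection{Estimates conditional on a local $L^2$ norm}
We construct a positive function on the future null cone that decreases strictly along every null geodesic away from the trapped set, and we quantize it on each time slice. The resulting energy identity is causal, so the solution never has to be extended in time. Calder\'on's commutator theorem shows that the identity survives $C^1$ perturbations. The construction borrows from the pseudodifferential multipliers of \cite{TT}, the escape functions of \cite{WZ,Dy}, the analysis of the radial potential in \cite{DRSR}, and the redshift of \cite{DR09}. The coupling terms are treated with an integration by parts from \cite{Ma}, and with an elliptic estimate and a change of unknowns from \cite{MS26}.

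\subsubsection{Low frequencies}
We show by compactness that the local $L^2$ norm is bounded by a small multiple of the Morawetz norm plus an $H^{-1}$ norm of the equations in Kerr. Since $H^{-1}$ suffices, the perturbation is controlled by the basic energy. Finite energy does not by itself impose an outgoing condition on the limiting mode. We recover this condition from a truncated form of the $r^p$-weighted estimate of \cite{DR10}. For $s=-2$, a computation at the superradiant threshold replaces the hypothesis on $\underline A$.

\subsubsection{The final time}
The low frequency estimate is nonlocal in time. We apply it with a weight $e^{-2\Phi(\tau)}$, where $\Phi$ is convex and varies slowly. The weight is constant until shortly before the final time, and then decays faster than any solution can grow. This removes the contribution of the final time.

\subsection{Overview of the paper}
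Sections \ref{sec:set} and \ref{sec:basic} contain the setting and some multiplier identities. In Section \ref{sec:main} we state the results and deduce the main theorem from two propositions, which are proved in Sections \ref{sec:single}--\ref{sec:low}. Theorem \ref{thm:MS} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:last}.

\section{Teukolsky equations in perturbations of Kerr}\label{sec:set}

\subsection{Coordinates and derivatives}
Fix $|a|<m$, $s=\pm2$ and $r_0\in(r_-,r_+)$. On $\MM=\mathbb R\times[r_0,\infty)\times\mathbb S^2$ we use the normalized coordinates $(\tau,r,\theta,\tilde\phi)$ of \cite[Section 2.7]{MS26}. They have the following properties.
\begin{itemize}
\item They differ from the ingoing Eddington--Finkelstein coordinates $(v,r,\theta,\phi_+)$ by functions of $r$, and the slices $\Si(\tau)$ are spacelike.
\item They are the Boyer--Lindquist coordinates for $r_1\le r\le12m$, where $r_1>r_+$ is close enough to $r_+$.
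\item For $r\ge13m$ we have $d\tau=dt-dr_*+m^2r^{-2}dr$ and $d\tilde\phi=d\phi-a\De^{-1}dr$, where $dr_*=(r^2+a^2)\De^{-1}dr$.
\end{itemize}
Let $\AA=\{r=r_0\}$ and $\Mt=\{r_1\le r\le10m\}$. Unless stated otherwise, integrals are taken with respect to $d\tau\,dr\,dS$ or its restrictions, where $dS$ is the round measure, and spacetime integrals run over the time interval under consideration.

The unknowns are functions of spin weight $s$. These are sections of a Hermitian line bundle, with unitary connection $\nabla=(\pr_\tau,\pr_r,\sn)$, where $\sn=(\pr_\theta,\frac1{\sin\theta}(\pr_\phi+is\cos\theta))$. We put
\[
\dk=(\pr_\tau,r\pr_r,\sn),\qquad |\pr u|^2=|\pr_\tau u|^2+r^{-2}|\dk^{\le1}u|^2,
\]
and
\[
Z=a^2\pr_t+a\pr_\phi,\quad \hat T=r^2\pr_t+Z,\quad L=\hat T+\De\pr_r^{\rm BL},\quad \Lb=\De^{-1}\hat T-\pr_r^{\rm BL},\quad \sD=\sn+(0,a\sin\theta\,\pr_t).
\]
The principal null directions $L$ and $\Lb$ are smooth on $\MM$. For $r\ge13m$ we have $L=\De(\pr_r+m^2r^{-2}\pr_\tau)$. The spin-weighted wave operator, multiplied by $|q|^2$, is
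\begin{equation}\label{P}
P=\pr_r^{\rm BL}\De\pr_r^{\rm BL}-\De^{-1}\hat T^2+\mathcal O,\qquad \mathcal O=\sD^2-4ias\cos\theta\,\pr_t,
\end{equation}
where $\sD^2=\frac1{\sin\theta}\pr_\theta\sin\theta\,\pr_\theta+\sD_2\sD_2$. It is smooth on $\MM$, formally self-adjoint, and commutes with $\pr_\tau$. Its principal part is $G^{\alpha\beta}\nabla_\alpha\nabla_\beta$, where $G$ is $|q|^2$ times the inverse Kerr metric.

\subsection{The wave/transport system}
Let $V_0=2$, $V_1=V_2=4$, $c_0=(r^2-3mr+2a^2)/r^3$, and for $u=(u_0,u_1,u_2)$
\begin{align*}
\LL_0[u]&=\tfrac{4(mr-a^2)}{r^2}u_0+2sc_0u_1-\tfrac{4s}rZu_0,\\
\LL_1[u]&=-\tfrac{8(mr-a^2)}{r^2}u_1+sc_0u_2-\tfrac{2s}rZu_1+\tfrac{3s(mr-2a^2)}ru_0-6Zu_0,\\
\LL_2[u]&=-\tfrac{8(mr-a^2)}{r^2}u_2-8Zu_1-12a^2u_0 .
\end{align*}
Set $(Y,y)=(\Lb,1)$ if $s=2$, and $(Y,y)=(r^{-2}L,\De/r^2)$ if $s=-2$. With $P_H=P+\nabla_\alpha H^{\alpha\beta}\nabla_\beta$, we study
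\begin{align}
(P_H-V_p)u_p&=\LL_p[u]+F_p,&&p=0,1,2,\label{W}\\
(Y+\check Y)(ru_p)&=r^{-1}y\,u_{p+1}+N_p,&&p=0,1.\label{T}
\end{align}
For $H=\check Y=0$ this is the system of \cite{Ma}, as recalled in \cite[Section 4.1]{MS26}. In that case we abbreviate it as $\mathbb Pu=(F,N)$. If $\mathbb Pu=0$, then
\begin{equation}\label{psi}
\psi=r^4u_0\quad(s=2),\qquad \psi=r^4\De^{-2}u_0\quad(s=-2)
\end{equation}
solves the Teukolsky equation, written in a null frame that is regular at the future horizon.

\subsection{Assumptions on the perturbation}

\begin{assumption}\label{ass}
There is a function $\varpi:[\tau_1,\tau_2]\to[0,1]$ with $\int\varpi\,d\tau\le1$ such that the following holds, with $\varpi_g=\min(r\varpi/r_0,\varpi^{1/2})$ and with components taken in the frame $\dk$.
\begin{enumerate}
\item $H$ is a real symmetric $C^1$ tensor. The components with an index $\tau$ satisfy $|\dk^{\le1}H|\le\ep\varpi_g$, and the other components satisfy $|\dk^{\le1}H|\le\ep\varpi$.
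\item $\check Y=\nabla_{\check e}+\check c$, where $\check e$ is a real vectorfield and $\check c$ a function, both $C^1$. They satisfy $|\dk^{\le1}(\check e,\check c)|\le\ep r^{-1}\varpi_g$ if $s=2$, and $|\dk^{\le1}(\check e,\check c)|\le\ep r^{-2}\varpi_g$ if $s=-2$.
\end{enumerate}
\end{assumption}

The setting of \cite{MS26} corresponds to $\varpi\simeq\tau^{-1-\de_{\rm dec}}$, see Section \ref{sec:last}. Perturbations of the lower order terms need no separate assumption, see Remark \ref{rem:main}.

\subsection{Energy, Morawetz and flux norms}
Fix $0<\de\le\frac13$ and $\ga=\de/2$. Let $\chi_\sharp(r)$ be a cut-off equal to $1$ on $[r_1,10m]$ and supported in $(r_+,11m)$. For one function $u$ on $\tau_1\le\tau\le T$ define
\begin{align*}
\E[u](\tau)&=\int_{\Si(\tau)}|\dk^{\le1}u|^2,\qquad \F[u]=\int_\AA|\dk^{\le1}u|^2,\\
\M[u]&=\int_{\MM\setminus\Mt}\big(r^{1-\ga}|\pr u|^2+r^{-1}|\sn^{\le1}u|^2\big)+\int_{\Mt}|\pr_ru|^2\\
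&\qquad+\int\big(\|\chi_\sharp u\|^2_{H^{1/2}}+\|\chi_\sharp\pr_\tau u\|^2_{H^{-1/2}}\big)d\tau,\\
\EE[u]&=\sup_\tau\E[u]+\F[u]+\M[u],\qquad \widehat\EE[u]=\EE[u]+\int_{\Mt}|\pr u|^2,\\
\WW[u,F]&=\sup_{T'\le T}\Big|\Re\int_{\Mt\cap\{\tau\le T'\}}F\,\ov{\pr_\tau u}\Big| .
\end{align*}
Sobolev norms are taken on the slices. For a solution of \eqref{W}--\eqref{T} on $[\tau_1,\tau_2]$ we set
\begin{align*}
\EE(T)&=\widehat\EE[u_0]+\widehat\EE[u_1]+\EE[u_2]\qquad\text{on }[\tau_1,T],\\
\DD&=\sum_{p=0}^2\Big(\E[u_p](\tau_1)+\int r^{\de-1}|F_p|^2\Big)+\sum_{p=0}^1\int r^{\de+1}|\dk^{\le1}N_p|^2+\WW[u_2,F_2]\qquad\text{on }[\tau_1,\tau_2].
\end{align*}
The Kerr volume form is $|q|^2d\tau\,dr\,dS$, so these are the weights of \cite{MS26}. Implicit constants depend only on $a,m,\de$ and the choice of coordinates and cut-offs.

\section{Basic estimates for wave equations}\label{sec:basic}

In this section $V\in\{2,4\}$ and $\EE[u]<\infty$.

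\subsection{Currents}
Let $\CC$ be the set of future null covectors of Kerr, modulo translations in $\tau$. A dot denotes the derivative along the Hamilton flow of $\frac12G(\xi,\xi)$, so that $\dot\tau>0$ on $\CC$.

A \emph{multiplier} is a stationary operator $Xu=\alpha(r)\pr_\tau u+r^{-1}(\nabla_eu+cu)$, where $\alpha$ and the vectorfield $e$ are real, and $\alpha$, $c$ and the components of $e$ are bounded with all their $\dk$ derivatives. We also write $X$ for its principal vectorfield, and put $\fa_X=-\xi(X)$. Integration by parts gives
\begin{equation}\label{current}
-2\Re\big((P-V)u\,\ov{Xu}\big)=\nabla_\alpha J^\alpha+K,
\end{equation}
where $J$ and $K$ are Hermitian forms in $(u,\nabla u)$. The top order part of $J$ is the usual energy current
\[
-2\Re\big(G^{\alpha\beta}\nabla_\beta u\,\ov{\nabla_Xu}\big)+X^\alpha G(\nabla u,\ov{\nabla u}).
\]
Evaluating the top order parts on $\nabla u=i\xi$ with $\xi\in\CC$, we get
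\begin{equation}\label{onshell}
J^\tau=2\dot\tau\,\fa_X,\qquad K=-2\dot\fa_X .
\end{equation}
The self-adjoint first order terms of $P$ do not contribute to \eqref{onshell}. The top order part of $J^\tau$, polarized on two distinct null covectors with the same restriction to $\Si(\tau)$, vanishes.

For $X=\pr_\tau$ we have $K=0$, and for $r\ge13m$
\begin{equation}\label{Tenergy}
J^\tau=-G^{\tau\tau}|\pr_\tau u|^2+\De|\pr_ru|^2-2a\Re(\pr_ru\,\ov{\pr_\phi u})+|\sn u|^2+V|u|^2\simeq|\dk^{\le1}u|^2 .
\end{equation}

All integrations by parts near infinity are performed with a cut-off $\chi(r/R)$, and then $R\to\infty$. A radial flux of size $O(r)|\dk^{\le1}u|^2$ disappears in this limit, because $\int\E\,d\tau<\infty$. In \eqref{current} we have $J^r=2\alpha r^2|\pr_\tau u|^2+O(r)|\dk^{\le1}u|^2$. Hence the flux at infinity is nonnegative if $\alpha\ge0$ for large $r$.

\subsection{Control of error terms}

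\begin{lemma}\label{lem:H}
For every multiplier $X$ we have $\big|\Re\int\nabla_\alpha(H^{\alpha\beta}\nabla_\beta u)\,\ov{Xu}\big|\les_X\ep\,\EE[u]$.
\end{lemma}

\begin{proof}
Integrate by parts as in \eqref{current}. The terms on the slices and on $\AA$ are $O(\ep)\EE[u]$, and the radial flux is $O(r)|\dk^{\le1}u|^2$. In the bulk, $\alpha\pr_\tau$ produces $\alpha(\pr_\tau H)(\nabla u,\ov{\nabla u})$ and $\alpha'H^{r\beta}\nabla_\beta u\,\ov{\pr_\tau u}$. The rest of $X$ produces $O(r^{-1})|\dk^{\le1}H||\dk^{\le1}u|^2$. So the bulk integrand is at most
\[
C\ep\big(\varpi|\dk^{\le1}u|^2+\varpi_g|\pr_\tau u||\dk^{\le1}u|\big).
\]
For $r\le13m$ use $\varpi_g\les\varpi$. For $r\ge13m$ bound the second term by $\varpi|\dk^{\le1}u|^2+|\pr_\tau u|^2$.
\end{proof}

\subsection{Estimates near infinity}
Let $\varrho=(r^2+a^2)^{1/2}$.

\begin{lemma}\label{lem:far}
\textup{(a)} Let $X_\infty u=2(1-r^{-\ga})\varrho^{-1}\pr_{r_*}(\varrho u)$. There is $R_2\ge13m$ such that, for $r\ge R_2$, the current of $X_\infty$ satisfies
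\[
K\gtrsim r^{1-\ga}|\pr u|^2+r^{-1}|\sn^{\le1}u|^2,\qquad |J^\tau|\les|\dk^{\le1}u|^2 .
\]
\textup{(b)} If $(P_H-V)u=F$, then for all $R\ge13m$, with $C$ independent of $R$,
\[
\int_{13m\le r\le R}r|\pr_ru|^2\le C\Big(\EE[u]+\int r^{\de-1}|F|^2\Big)+C_R\big(\E[u](\tau_1)+\ep\,\EE[u]\big).
\]
\end{lemma}

\begin{proof}
Put $\Psi=\varrho u$, $\nu=\De\varrho^{-4}$ and $L_\pm=\varrho^{-2}\hat T\pm\pr_{r_*}$. By \eqref{P}, for either choice of signs,
\[
-\De\varrho^{-3}(P-V)u=L_\mp L_\pm\Psi+\nu(V-\sD^2)\Psi+O(r^{-2})\pr_t\Psi+O(r^{-3})(\pr_\phi\Psi,\Psi).
\]
The operator $\sD$ commutes with $L_\pm$. Take $Xu=\varrho^{-1}(f_+L_+\Psi-f_-L_-\Psi)$ with $f_\pm=f_\pm(r)$. With respect to $dt\,dr_*\,dS$, and with $'=\pr_{r_*}$, the bulk term is
\begin{equation}\label{farK}
f_+'|L_+\Psi|^2+f_-'|L_-\Psi|^2-\big((f_++f_-)\nu\big)'\big(|\sD\Psi|^2+V|\Psi|^2\big)+O(|f_+|+|f_-|)|\pr u|^2 .
\end{equation}
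The term $f_+L_+$ has the following flux through $\Si(\tau)$:
\begin{equation}\label{farJ}
f_+\Big((L_-\tau)|L_+\Psi|^2+\nu(L_+\tau)\big(|\sD\Psi|^2+V|\Psi|^2\big)-2\nu\Re\big(\sD\tau\cdot\sD\Psi\,\ov{L_+\Psi}\big)\Big).
\end{equation}
The flux of $f_-L_-$ is obtained by exchanging $+$ and $-$. Since $L_+\tau=O(r^{-2})$, both are $O(|f_\pm|)|\dk^{\le1}u|^2$. Choosing $f_+=f_-=1-r^{-\ga}$ gives (a).

For (b) take $f_-=0$ and $f_+=\chi(r)(r^{-1}+R^{-1})^{-\de/4}$. Here $\chi$ is a fixed cut-off supported at large $r$ and equal to $1$ near infinity. Where $\chi=1$ we have $f_+'\ge0$ and $(f_+\nu)'\le0$, and $f_+'\gtrsim r^{-1}$ for $r\le R$. The flux \eqref{farJ} is nonnegative, because $\Si(\tau)$ is spacelike.

Since $f_+\le r^{\de/4}$, the error term in \eqref{farK} and the terms involving $\chi'$ are $O(\M[u])$ uniformly in $R$. Moreover
\[
|F||Xu|\les r^{\de-1}|F|^2+r^{1-\ga}|\pr u|^2 .
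\]
As $f_+\le R^{\de/4}$, the initial flux is at most $C_R\E[u](\tau_1)$, and by Lemma \ref{lem:H} the contribution of $H$ is at most $C_R\ep\,\EE[u]$. We conclude using $r|\pr_ru|^2\les r^{-1}|L_+\Psi|^2+r^{-1}|u|^2+r^{-3}|\pr_\tau u|^2$.
\end{proof}

\section{Statement and proof of the main theorem}\label{sec:main}

\subsection{Statement of the main theorem}

\begin{theorem}[Main theorem, precise version]\label{thm:main}
Let $|a|<m$, $s=\pm2$ and $0<\de\le\frac13$. There are $\ep_0,C>0$, independent of $\tau_1$, $\tau_2$ and $\varpi$, with the following property. If Assumption \ref{ass} holds with $\ep\le\ep_0$, then every $C^2$ solution of \eqref{W}--\eqref{T} with $\EE(\tau_2)<\infty$ satisfies
\[
\EE(\tau_2)\le C\,\DD .
\]
\end{theorem}

\begin{remark}\label{rem:main}
Additional terms of size $O(\ep\varpi_g)|\dk^{\le1}u|$ are allowed in \eqref{W}. When included in $F_p$, they contribute $O(\ep)\EE(\tau_2)$ to $\DD$ and are absorbed. Also, with $L^2$ norms taken on $\Mt$,
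\begin{equation}\label{work}
\WW[u_2,F_2]\le\min\Big(\|F_2\|_{L^2}\|\pr_\tau u_2\|_{L^2},\ \EE(\tau_2)^{1/2}\|F_2\|_{L^1_\tau L^2}\Big).
\end{equation}
\end{remark}

In the next statement, the tensors $\phi^{(p)}_s$, the sources $\mathbf N^{(p)}_{W,s}$, $\mathbf N^{(p)}_{T,s}$, the norms and the volume form are those of \cite[Sections 5.6 and 5.8]{MS26}.

\begin{theorem}\label{thm:MS}
Let the spacetime satisfy the assumptions of \cite[Sections 5.3--5.5]{MS26} with $\ep$ small enough. Let $s=\pm2$, $0<\de\le1$, $1\le\tau_1<\tau_2$ and $0\le k\le14$. Then solutions of the tensorial Teukolsky wave/transport system satisfy
\begin{equation}\label{eq:MS}
\begin{split}
\sum_{p=0}^2\EMF^{(k)}_\de[\phi_s^{(p)}](\tau_1,\tau_2)\les{}&\sum_{p=0}^2\Big(\E^{(k)}[\phi^{(p)}_s](\tau_1)+\mathcal N^{(k)}_\de[\phi_s^{(p)},\mathbf N^{(p)}_{W,s}](\tau_1,\tau_2)\Big)\\
&+\sum_{p=0}^1\int_{\MM(\tau_1,\tau_2)}r^{-1+\de}|\dk^{\le k+1}\mathbf N^{(p)}_{T,s}|^2 .
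\end{split}
\end{equation}
\end{theorem}

\begin{proposition}[Integrability is necessary]\label{prop:sharp}
Let $\varpi:[1,\infty)\to(0,1]$ satisfy $|\varpi^{(j)}|\les_j\varpi$ for all $j$, and $\int\varpi=\infty$. There is a smooth tensor $H_1$ supported in $\Mt$, with $|\dk^{\le j}H_1|\les_j\varpi$ for all $j$, that has the following property. For $H=\ep H_1$, $\check Y=0$, $\tau_1=1$ and any small $\ep>0$, the ratio $\E[u_2](\tau_2)/\DD$ is unbounded over $\tau_2$ and smooth solutions of \eqref{W}--\eqref{T}.
\end{proposition}

\subsection{Main intermediary results}

\begin{proposition}[Conditional estimates]\label{prop:cond}
There are $R_1\ge13m$ and $C_0$ such that the following holds for $\ep$ small. Put
\[
g(\tau)=\int_{\Si(\tau)\cap\{r\le R_1\}}|u|^2,\qquad \GG(T)=\DD+\int_{\tau_1}^Tg\,d\tau .
\]
Then, for all $T\in[\tau_1,\tau_2]$ and $R\ge R_1$,
\begin{gather}
\EE(T)\le C_0\GG(T),\label{cond}\\
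\int_{\tau\le T,\ 13m\le r\le R}r|\pr_ru|^2\le C_0\GG(T)+C_R\big(\DD+\ep\,\GG(T)\big).\label{out}
\end{gather}
\end{proposition}

For $v=(v_0,v_1,v_2)$ on a slice and $R\ge R_1$, define
\begin{align*}
\|v\|_R^2&=\|v\|^2_{H^1(r_0<r<r_1)}+\|\chi_\sharp v\|^2_{H^{1/2}}+\int_{10m\le r\le R}\big(r|\pr_rv|^2+r^{-1}|\sn^{\le1}v|^2\big),\\
\|v\|_*^2&=\|\chi_\sharp v\|^2_{H^{-1/2}}+\int_{\{r\le R_1\}\setminus\Mt}|v|^2 ,
\end{align*}
and set $\bn_R[u](\tau)=\|u(\tau)\|_R^2+\|\pr_\tau u(\tau)\|_*^2$.

\begin{proposition}[Low frequency estimate in Kerr]\label{prop:low}
For all $\eta,\kappa_0>0$ there are $R\ge R_1$ and $C_\eta$ with the following property. Let $u\in C^2$ have compact support in $\tau$, and let $\mathbb Pu=f+\nabla_\alpha b^\alpha$. Then, for all $0\le\kappa\le\kappa_0$,
\[
\int_{r\le R_1}e^{-2\kappa\tau}|u|^2\le\eta\int e^{-2\kappa\tau}\bn_R[u]\,d\tau+C_\eta\int_{r\le R}e^{-2\kappa\tau}\big(|f|^2+|b|^2\big).
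\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}\ 

\step1 By \eqref{cond} there is a constant $C_1$ with
\begin{equation}\label{growth}
\GG'=g\le C_1\GG .
\end{equation}
By \eqref{cond} and \eqref{out}, there is $C_2$ independent of $R$ such that, if $\ep\le\ep(R)$,
\[
\int_{\tau_1}^T\bn_R\le C_2\int_{\tau_1}^Tg+C_R\DD\qquad\text{for all }T .
\]
A nonincreasing function $w\ge0$ with $w(\tau_1)=1$ is an average of indicator functions of intervals $[\tau_1,T]$. For any such $w$ we therefore have
\begin{equation}\label{weighted}
\int_{\tau_1}^{\tau_2}w\,\bn_R\le C_2\int_{\tau_1}^{\tau_2}wg+C_R\DD .
\end{equation}

\step2 Let $\kappa_0=C_1$. We shall choose $\eta$, which fixes $R$ and $C_\eta$ in Proposition \ref{prop:low}, then a large $T_0$, and finally $\ep_0$. If $\tau_2-\tau_1\le6T_0+\kappa_0T_0^2$, then \eqref{growth} gives $\GG(\tau_2)\les_{T_0}\DD$ and we are done. Otherwise put $\tau_*=\tau_2-4T_0$ and $w=e^{-2\Phi}$, where $\Phi\in C^1$ is defined by
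\[
\Phi=0\ \text{ for }\tau\le\tau_*-\kappa_0T_0^2,\qquad \Phi''=T_0^{-2}\ \text{ on }(\tau_*-\kappa_0T_0^2,\tau_*),\qquad \Phi'=\kappa_0\ \text{ for }\tau\ge\tau_* .
\]

We write \eqref{W}--\eqref{T} as $\mathbb Pu=f+\nabla_\alpha b^\alpha$, with $f=(F_p,N_p-\check Y(ru_p))$ and $b^\alpha=(-H^{\alpha\beta}\nabla_\beta u_p,0)$. Since $\int\varpi^2\le1$,
\begin{equation}\label{fb}
\int_{r\le R}\big(|f|^2+|b|^2\big)\les_R\DD+\ep^2\GG(\tau_2).
\end{equation}
Let $\chi_j(\tau)=\chi(\tau/T_0-j)$, with $\chi$ supported in $[-1,1]$ and $\sum\chi_j^2=1$. On the support of $\chi_j$, the function $\Phi$ is within $\frac12$ of an affine function with slope $\kappa_j\in[0,\kappa_0]$. Also,
\[
[\mathbb P,\chi_j]u=\nabla_\alpha\big(O(\chi_j')u\big)+O(|\chi_j'|+|\chi_j''|)u\qquad\text{on }r\le R,
\]
and $\|u\|^2_{L^2(r\le R)}\les_R\bn_R[u]$.

Apply Proposition \ref{prop:low} to $\chi_ju$, with $\kappa=\kappa_j$, for each $\chi_j$ supported in $[\tau_1,\tau_2]$, and sum. Using \eqref{fb} and enlarging $C_\eta$, we obtain, with an absolute constant $C$,
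\begin{equation}\label{middle}
\int_{\tau_1+2T_0}^{\tau_2-2T_0}wg\le\big(C\eta+C_\eta T_0^{-2}\big)\int_{\tau_1}^{\tau_2}w\,\bn_R+C_\eta\big(\DD+\ep^2\GG(\tau_2)\big).
\end{equation}

\step3 By \eqref{growth}, the integral of $g$ over $[\tau_1,\tau_1+2T_0]$ is at most $e^{2C_1T_0}\DD$. For $\tau\ge\tau_*$, \eqref{growth} and the choice of $\kappa_0$ give
\[
w(\tau)g(\tau)\le C_1e^{-C_1(\tau-\tau_*)}w(\tau_*)\GG(\tau_*).
\]
Since $w$ is nonincreasing, $w(\tau_*)\GG(\tau_*)\le\DD+\int wg$. Hence
\[
\int_{\tau_2-2T_0}^{\tau_2}wg\le e^{-2C_1T_0}\Big(\DD+\int_{\tau_1}^{\tau_2}wg\Big).
\]
Choose $\eta$ with $CC_2\eta\le\frac14$. Then choose $T_0$ with $C_2C_\eta T_0^{-2}\le\frac14$ and $e^{-2C_1T_0}\le\frac14$. Adding the three intervals and using \eqref{weighted}, we find $\int wg\les\DD+\ep^2\GG(\tau_2)$.

The weight $w$ is bounded below in terms of $\kappa_0$ and $T_0$ only. Thus $\GG(\tau_2)\les\DD+\ep^2\GG(\tau_2)$, and for $\ep_0$ small the theorem follows from \eqref{cond}.\qed

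\section{Conditional estimate for one wave equation}\label{sec:single}

\begin{proposition}\label{prop:single}
There is $R_3$ such that, for $V\in\{2,4\}$ and $\ep$ small, every $C^2$ solution of $(P_H-V)u=F$ with $\EE[u]<\infty$ satisfies
\[
\EE[u]\les\E[u](\tau_1)+\int r^{\de-1}|F|^2+\WW[u,F]+\int_{r\le R_3}|u|^2 .
\]
\end{proposition}

\subsection{Null geodesics}
On $\CC$ put
\[
\rho=-\xi(\Lb),\qquad \sigma=-\xi(L),\qquad \sE=-\xi(\pr_t),\qquad \sP=-\xi(\hat T)=\tfrac12(\sigma+\De\rho),
\]
and let $\sK=|\xi(\sD)|^2$ be Carter's constant. The functions $\rho,\sigma$ are nonnegative and have no common zero, and $\sK=\rho\sigma$. The quantities $\sE$, $\xi_\phi$, $\sK$ are conserved, and
\begin{equation}\label{EP}
\big||q|^2\sE-\sP\big|\le|a|\sqrt\sK .
\end{equation}
In ingoing coordinates $\xi_r=\rho$ and $G(\xi,\xi)=\De\rho^2-2\sP\rho+\sK$. Hence
\begin{equation}\label{flow}
\dot r=\tfrac12(\De\rho-\sigma),\qquad \dot\rho=\rho\big(2r\sE-(r-m)\rho\big).
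\end{equation}
The conserved quantity $\sN=(\sE^2+\sK)^{1/2}$ vanishes only where $\De=\sigma=0$, that is, on the generators of the horizon.

For $r>r_+$ we have $\sP>0$. Set
\[
U=\frac{\sP}{\sqrt\De},\qquad z=\sqrt\De\,\xi(\pr_r^{\rm BL}),\qquad \ell=\pr_r\log U=\frac{2r\sE}{\sP}-\frac{r-m}\De ,
\]
where $r$ derivatives are taken at fixed $(\sE,\xi_\phi)$. Then $G(\xi,\xi)=z^2-U^2+\sK$, so that
\begin{equation}\label{flow2}
\dot r=\sqrt\De\,z,\qquad \dot z=\sqrt\De\,U^2\ell .
\end{equation}
Differentiating $\ell$ and using $\De<(r-m)^2$, we find
\begin{equation}\label{convex}
\ell=0\quad\Longrightarrow\quad \pr_r\ell=\frac{(r-m)^2}{\De^2}-\frac m{r\De}>0 .
\end{equation}

The trapped set is $\Ga=\{z=\ell=0\}$. On $\Ga$ we have $\sE>0$, and \eqref{EP} reads
\[
\big||q|^2(r-m)-2r\De\big|\le2|a|r\sqrt\De .
\]
This confines $r$ to a compact subset of $(r_+,5m]$. We take $r_1$ so close to $r_+$ that $\Ga$ lies over the interior of $\Mt$.

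\begin{lemma}\label{lem:lyap}
There are a smooth function $\fa>0$ on $\CC$, homogeneous of degree one, a multiplier $X$ and a constant $C_*>0$ such that the following holds.
\begin{enumerate}
\item $\dot\fa<0$ on $\CC\setminus\Ga$.
\item Near $\Ga$ we have $\fa=C_*\sE-\fx_1\fx_2$. Here $\fx_1,\fx_2$ have degree $\frac12$ and are positive multiples of $z$ and $\ell$. They satisfy $\dot\fx_1=c_2\fx_2$ and $\dot\fx_2=c_1\fx_1$ with $c_1,c_2>0$.
\item $X=C_*\pr_\tau$ near $\Mt$, and $\alpha>0$ for large $r$.
\item $\fa=\fa_X$ in an inner zone, where $r$ is close to $r_0$, and in an outer zone, where $r$ is large.
\item In the inner zone, each of $J^\tau$, $-J^r$ and $K$ is at least $c|\nabla u|^2-C|u|^2$. In the outer zone, $J^\tau\simeq|\dk^{\le1}u|^2$ and $K$ satisfies the lower bound of Lemma \ref{lem:far}\textup{(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
All compactness arguments are made modulo dilations of $\xi$.

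\step1 \emph{The horizon.} Let $\Theta=\sN^2/\rho^2\in[0,\infty]$. We have $\De\rho=2\sP-\sK/\rho$, and $|\sP|\les r^2\sN$ by \eqref{EP}. So, for $\Theta_0$ small, the set $\{\Theta\le\Theta_0\}$ lies over a small neighborhood of $r=r_+$, and $\dot\rho\le-c\rho^2$ on it. Let $h\ge0$ be smooth and nonincreasing, with $h=1$ on $[0,\Theta_0/2]$ and $h=0$ on $[\Theta_0,\infty]$. The function $\fa_{\rm hor}=\rho\,h(\Theta)$ satisfies
\[
\dot\fa_{\rm hor}=\dot\rho\,(h-2\Theta h')\le0,
\]
with strict inequality on $\{\Theta\le\Theta_0/2\}$.

By \eqref{flow}, $\dot r<0$ on $\{r\le r_+,\ \Theta>0\}$. Hence there is $\de_1>0$, with $r_++3\de_1<r_1$, such that $\dot r<0$ on
\[
\Omega=\{r\le r_++3\de_1,\ \Theta\ge\Theta_0/2\}.
\]
Let $X_{\rm in}=-e^{\lambda r}G^{\tau\beta}\nabla_\beta$, which is future timelike. For $\lambda$ large, $\dot\fa_{X_{\rm in}}<0$ on $\Omega$. Near $r=r_0$ the level sets of $r$ are spacelike and $r$ decreases to the future. So, again for $\lambda$ large, the current of $X_{\rm in}$ satisfies the bounds in (5) there.

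\step2 \emph{The exterior.} By \eqref{convex} there is $\beta$ such that $\pr_r\ell+\beta\ell^2>0$ for $r_++\de_1\le r\le R_2+2$. Put
\[
\fx_1=\sN^{-1/2}z,\qquad \fx_2=\sN^{1/2}(U/\sN)^\beta\ell .
\]
By \eqref{flow2}, $\dot\fx_1=c_2\fx_2$ and $\dot\fx_2=c_1\fx_1$ with $c_1,c_2>0$ in that range. Thus the derivative of $\fx_1\fx_2$ is $c_1\fx_1^2+c_2\fx_2^2$.

Choose $c>0$ with $\sE\ge2c\sN$ on $\Ga$ and on $\{3m\le r\le4m\}$. Let $\vartheta>0$ be a smooth function with $\vartheta(x)=x$ for $x\ge c$. Define $\sE_*=\sN\vartheta(\sE/\sN)$ for $r_+<r\le4m$, and $\sE_*=\sE$ for $r\ge3m$. This function is positive and conserved, and it equals $\sE$ near $\Ga$.

Let $\mathfrak m=\xi(X_\infty)$. For $r\ge R_2$ we have $\dot r\,\mathfrak m\ge0$, and $\dot{\mathfrak m}>0$ by \eqref{onshell} and Lemma \ref{lem:far}. Take $\chi_2(r)$ decreasing from $1$ to $0$ on $[R_2+1,R_2+2]$, and $\chi_3(r)$ increasing from $0$ to $1$ on $[R_2,R_2+1]$. Set
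\[
\fa_{\rm ext}=C_*\sE_*-\chi_2\fx_1\fx_2-A\chi_3\mathfrak m .
\]
For $A$ large, $\dot\fa_{\rm ext}<0$ on $\{r\ge r_++\de_1\}\setminus\Ga$. For $C_*\gg A$ we have $\fa_{\rm ext}>0$ there and on $\Ga$.

\step3 \emph{Gluing.} Take $\chi_1(r)$ increasing from $0$ to $1$ on $[r_++\de_1,r_++2\de_1]$, and $\chi_0(r)$ decreasing from $1$ to $0$ on $[r_++2\de_1,r_++3\de_1]$. Set
\[
\fa=\chi_1\fa_{\rm ext}+c'\chi_0\fa_{X_{\rm in}}+C'\fa_{\rm hor},\qquad X=C_*\chi_1\pr_\tau+c'\chi_0X_{\rm in}+A\chi_3X_\infty .
\]
On $\Omega$ we have $\dot\chi_1\le0$. So the sum of the first two terms of $\fa$ decreases strictly on $\Omega$ if $c'$ is small. On $\{\Theta\le\Theta_0/2\}$ the last term dominates if $C'$ is large. This proves (1). The other properties follow from the construction, \eqref{Tenergy} and Lemma \ref{lem:far}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:single}}
All pseudodifferential operators below act on $(r_0,\infty)\times\mathbb S^2$, are properly supported, and are independent of $\tau$. We write $\Op^j$ for any such operator of order $j$. An operator is \emph{off $\Ga$} if its kernel has compact support and its microsupport misses $\Ga$.

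Only finitely many operators occur, and they involve $u$ only on a fixed compact set. Let $\chi_*(r)$ be a cut-off supported in $(r_0,R_3)$ and equal to $1$ near that set and near $\Mt$. Put
\[
\bl(\tau)=\int_{\Si(\tau)\cap\{r\le R_3\}}|u|^2+\|\chi_*\pr_\tau u\|^2_{H^{-1}},\qquad f=(P-V)u .
\]

\step1 \emph{Half-wave decomposition.} Let $n=(-G^{\tau\tau})^{1/2}$. Since $P$ is self-adjoint and stationary,
\[
n^{-1}(P-V)n^{-1}=-(\pr_\tau+\mathcal B)^2-\mathcal Q .
\]
Here $\mathcal B$ is skew-adjoint of order one, and $\mathcal Q$ is self-adjoint of order two with positive principal symbol. Let $M=\Op^{1/2}$ be self-adjoint and elliptic, with $M^4=\mathcal Q$ modulo a smoothing operator, and let $M^{-1}$ be a parametrix. Set
\[
W^0_\pm=2^{-1/2}\big(M^{-1}(\pr_\tau+\mathcal B)\mp iM\big)(nu),\qquad \Lambda_\pm=\mp M^2+i\mathcal B .
\]
The operators $\Lambda_\pm$ are self-adjoint. To leading order $[\mathcal B,M^{\pm1}]=\pm SM^{\pm1}$ for some $S=\Op^0$. Therefore
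\[
\pr_\tau W_\pm^0=i\Lambda_\pm W_\pm^0-SW^0_\mp+\Op^{-1}W^0+\Op^{-1/2}f .
\]
As $\Lambda_+-\Lambda_-$ is elliptic, a substitution $W_\pm=W^0_\pm+\Op^{-1}W_\mp^0$ removes $S$. With $W=(W_+,W_-)$ and $\Lambda=\operatorname{diag}(\Lambda_+,\Lambda_-)$, we get
\begin{equation}\label{half}
\pr_\tau W=i\Lambda W+\Op^{-1}W+\Op^{-1/2}f .
\end{equation}
Throughout we omit smoothing operators applied to $(u,\pr_\tau u)$, which are bounded by $\bl^{1/2}$. Locally, $\|W\|^2_{H^{1/2}}$ corresponds to the energy, and $\|W\|^2_{H^{-1/2}}\les\bl$.

The components $W_\pm$ correspond to the sheets $\pm\CC$ of the null cone. A function $\mathfrak b$ on $\CC$, extended evenly to $-\CC$, thus defines a diagonal self-adjoint operator $\Op(\mathfrak b)$. The commutator $i[\Op(\mathfrak b),\Lambda]$ has principal symbol $\dot{\mathfrak b}/\dot\tau$.

Locally, $\int_\Si J^\tau$ and $\int_\Si K$ are forms of order one in $W$. By \eqref{onshell} and the sentences after it, the first has the diagonal principal symbol $\fa_X$. The principal symbol of the second has diagonal part $-\dot\fa_X/\dot\tau$.

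\step2 \emph{The Morawetz density.} Let $\psi$ be a cut-off of degree zero, equal to $1$ near $\Ga$ and supported where Lemma \ref{lem:lyap}(2) holds. Let $B_j=\Op(\psi\fx_j)$ for $j=1,2$. Choose $B_0=\Op^{1/2}$ off $\Ga$ such that $(B_0,B_1,B_2)$ is elliptic outside $\Ga$ over a neighborhood of $\Mt$. Define
\[
\bb(\tau)=\int_{\Si(\tau)\setminus\Mt}\big(r^{1-\ga}|\pr u|^2+r^{-1}|\sn^{\le1}u|^2\big)+\sum_{j=0}^2\|B_jW\|^2+\bl .
\]
Suppose that $B=\Op^{1/2}$ is compactly supported, and that its principal symbol is a combination of $\fx_1,\fx_2$ near $\Ga$. Then elliptic regularity gives
\begin{equation}\label{ideal}
\|BW\|^2\les\bb .
\end{equation}
In particular $\bb$ controls $\pr_ru$ on $\Mt$.

Next, on $\Ga$ we have $\xi_r=0$ and $\pr_rG=0$. So $\pr_r\sE=0$ there, when $\sE$ is viewed as a function on $T^*\Si$. By \eqref{convex}, the Poisson bracket $\{\fx_1,\fx_2\}$ on $T^*\Si$ has a strict sign on each sheet of $\Ga$. Since
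\[
|\langle[B_1,B_2]W_\pm,W_\pm\rangle|\les\bb,
\]
G\aa rding's inequality and \eqref{ideal} yield $\|\chi_\sharp W\|^2_{L^2}\les\bb$. Altogether,
\begin{equation}\label{Mb}
\M[u]\les\int\bb\,d\tau .
\end{equation}
We call a term \emph{negligible} if it is $O((\bl\,\bb)^{1/2})$. By \eqref{ideal}, this applies to $\langle\Op^{-1/2}W,B_jW\rangle$, and to $\langle RW,W\rangle$ for any $R=\Op^0$ off $\Ga$.

\step3 \emph{The modified energy.} Write $\fa-\fa_X=\mathfrak b-\psi^2\fx_1\fx_2$. Then $\mathfrak b$ vanishes near $\Ga$ and in the two zones of Lemma \ref{lem:lyap}. Let $\zeta_0(r),\zeta_1(r)\in[0,1]$ be compactly supported in $(r_0,\infty)$, with $\zeta_0=1$ outside the two zones and $\zeta_1=1$ near the support of $\zeta_0$. Define
\[
\mathbf Q=\int_\Si J^\tau+\langle\Op(\mathfrak b)W,W\rangle-\Re\langle B_1W,B_2W\rangle+\Re\langle RW_+,W_-\rangle .
\]
Here $R=\Op^0$ is chosen so that the time derivative of the last term cancels the off-diagonal principal part of $\int_\Si\zeta_0K$. This is possible because $\Lambda_+-\Lambda_-$ is elliptic. Since $K=0$ near $\Mt$, we may take $R$ off $\Ga$.

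Split $J^\tau=\zeta_1^2J^\tau+(1-\zeta_1^2)J^\tau$. The second part is controlled pointwise by Lemma \ref{lem:lyap}(5). The rest of $\mathbf Q$ has principal symbol $\zeta_1^2\fa$. By G\aa rding's inequality,
\begin{equation}\label{Qcoer}
c\,\E[u]-C\,\bl\le\mathbf Q\le C\,\E[u].
\end{equation}
By \eqref{current} and \eqref{half},
\begin{equation}\label{dQ}
\frac{d\mathbf Q}{d\tau}+(\text{fluxes through }\AA\text{ and infinity})+\mathbf K=-2\Re\int_\Si f\,\ov{Xu}+\Re\langle f,\mathcal Xu\rangle,
\end{equation}
where $\mathbf K$ collects the terms that do not involve $f$. The operator $\mathcal X=Q_0\pr_\tau+Q_1$ comes from the last three terms of $\mathbf Q$, and its kernel has compact support. The principal symbol of $Q_0=\Op^0$ is real, and that of $Q_1=\Op^1$ is imaginary. Each term of $\mathcal Xu$ either contains a factor $B_jW$ or is off $\Ga$, so $\|\mathcal Xu\|^2\les\bb$.

\step4 \emph{Coercivity of the bulk term.} Let $\psi_0^2+\psi_1^2=1$ be a partition of unity of degree zero. We require $\psi_0=1$ near $\Ga$, and $\psi=1$, $\mathfrak b=0$, $K=0$ on the support of $\psi_0$. By Lemma \ref{lem:lyap}(2),
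\[
i[B_1,\Lambda]=\Op(\psi_0^2c_2/\dot\tau)B_2+(\Op^{1/2}\text{ off }\Ga)+\Op^{-1/2},
\]
and the same holds with $1$ and $2$ exchanged. Hence, up to negligible terms,
\[
\mathbf K=\sum_{j=1,2}\Re\langle\Op(\psi_0^2c_j/\dot\tau)B_jW,B_jW\rangle+\Re\langle K'W,W\rangle+\int_\Si(1-\zeta_1^2)K .
\]
Here $K'=\Op^1$ is off $\Ga$ and has principal symbol $\zeta_1^2\psi_1^2k_0$. The matrix $k_0$ has diagonal part $-\dot\fa/\dot\tau$, and its off-diagonal part is $1-\zeta_0$ times that of $K$.

Where $\zeta_0=1$, the matrix $k_0$ is positive definite outside $\Ga$, by Lemma \ref{lem:lyap}(1). Where $\zeta_0<1$, it is a convex combination of the positive definite symbol of $K$ and of its diagonal part, so it is again positive definite. We apply G\aa rding's inequality to $\Op(\psi_0)B_jW$ and to $\zeta_1\Op(\psi_1)W$, and we use Lemma \ref{lem:lyap}(5) for the last term. All commutators are negligible, and we obtain
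\begin{equation}\label{Kcoer}
\mathbf K\ge c\,\bb-C\,\bl .
\end{equation}

\step5 \emph{The right-hand side of \eqref{dQ}.} In the first term we substitute $f=F-\nabla_\alpha(H^{\alpha\beta}\nabla_\beta u)$. By Lemma \ref{lem:H} and Lemma \ref{lem:lyap}(3), its time integral is at most a constant times
\[
\WW[u,F]+\Big(\int r^{\de-1}|F|^2\Big)^{1/2}\Big(\int\bb\Big)^{1/2}+\ep\,\EE[u].
\]

For the second term we work in $r\le R_3$, where $\varpi_g\les\varpi$. Multiplying the equation by $G^{\tau\tau}/(G^{\tau\tau}+H^{\tau\tau})$ gives
\begin{equation}\label{fexp}
f=O(1)F+T_1\pr_\tau u+T_2u+O(\ep\varpi)|\nabla^{\le1}u|,\qquad T_1=h^j\nabla_j,\quad T_2=\nabla_ih^{ij}\nabla_j .
\end{equation}
The indices $i,j$ are spatial, the coefficients are real, $h^{ij}$ is symmetric, and $|\nabla^{\le1}h|\les\ep\varpi$.

Calder\'on's theorem \cite{Cal} states that $\|[h,\Op^1]\|_{L^2\to L^2}\les\|h\|_{C^1}$. In view of the principal symbols of $Q_0$ and $Q_1$, the following operators therefore have norm $O(\ep\varpi)$:
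\begin{itemize}
\item the self-adjoint part of $Q_0^*T_1$, from $L^2$ to $L^2$;
\item the self-adjoint part of $Q_1^*T_2$, from $H^1$ to $H^{-1}$;
\item the skew-adjoint parts of $Q_1^*T_1$ and $Q_0^*T_2$, from $H^1$ to $L^2$.
\end{itemize}
It follows that
\[
\Re\langle T_1\pr_\tau u+T_2u,\mathcal Xu\rangle=\frac12\frac d{d\tau}\Re\langle(Q_1^*T_1+Q_0^*T_2)u,u\rangle+O(\ep\varpi)\E[u],
\]
and the form under the derivative is $O(\ep)\E[u]$. So the time integral of $\Re\langle f,\mathcal Xu\rangle$ is at most a constant times $(\int r^{\de-1}|F|^2)^{1/2}(\int\bb)^{1/2}+\ep\sup\E[u]$.

\step6 \emph{Lower order terms.} Integrate \eqref{dQ} up to each time $T'\le T$. By \eqref{Mb}, \eqref{Qcoer}, \eqref{Kcoer} and Step 5, for $\ep$ small,
\begin{equation}\label{almost}
\EE[u]+\int\bb\les\E[u](\tau_1)+\int r^{\de-1}|F|^2+\WW[u,F]+\sup\bl+\int\bl+\int_\AA|u|^2 .
\end{equation}
The equation \eqref{fexp} gives, with $F$ measured in $L^2(r\le R_3)$,
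\[
\|\chi_*\pr_\tau^2u\|^2_{H^{-2}}\les\bb+\|F\|^2+\ep^2\varpi\,\E[u],\qquad \|\chi_*\pr_\tau^2u\|^2_{H^{-1}}\les\E[u]+\|F\|^2 .
\]
We use the first bound after integrating $\int\|\chi_*\pr_\tau u\|^2_{H^{-1}}d\tau$ by parts in $\tau$. We use the second in the fundamental theorem of calculus for $\bl$ on unit intervals. Together with the trace inequality on $\AA$, this shows that for every $\eta>0$
\[
\sup\bl+\int\bl+\int_\AA|u|^2\le\eta\Big(\EE[u]+\int\bb\Big)+C_\eta\Big(\E[u](\tau_1)+\int_{r\le R_3}\big(|u|^2+|F|^2\big)\Big).
\]
Inserting this in \eqref{almost} with $\eta$ small proves the proposition.\qed

\section{Proof of Proposition \ref{prop:cond}}\label{sec:system}

We work on $[\tau_1,T]$ and write $\EE=\EE(T)$. Let
\[
\A=\int r^{-2}|u|^2+\sup_\tau\int_{\Si(\tau)}r^{-1}|u|^2+\int_\AA|u|^2,\qquad \bS=\sum_{p=0,1}\int r^{\de-1}\big(|\sD u_p|^2+|u_p|^2\big).
\]
The norm $\EE$ controls the first two terms of $\A$ with one more power of $r$. On bounded ranges of $r$ we use the trace inequality and the fundamental theorem of calculus on unit intervals. This gives $\A\les\EE$ and, for every $\eta>0$,
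\begin{equation}\label{A}
\A\le\eta\,\EE+C_\eta\Big(\DD+\int_{r\le R_\eta}|u|^2\Big).
\end{equation}
We shall also use the following consequence of the definitions:
\begin{equation}\label{Zdec}
Z=\frac{a^2\cos^2\theta}{2|q|^2}(L+\De\Lb)+O(1)(\sD,1)=O(1)(\pr_\tau,\sD,1).
\end{equation}

\subsection{Improved estimates for $\sD u_0$ and $\sD u_1$}
Following \cite[Section 9.5]{MS26}, we claim that
\begin{equation}\label{S}
\bS\les(\A\,\EE)^{1/2}+\DD+\ep\,\EE .
\end{equation}
Let $Y'=r^{-2}L$ if $s=2$, and $Y'=\Lb$ if $s=-2$. From \eqref{P},
\[
Pu=-rY'Y(ru)+\sD^2u+O(|\pr u|).
\]
For $p\le1$, equation \eqref{T} reads $Y(ru_p)=N_p+e_p$, where $e_p=r^{-1}yu_{p+1}-\check Y(ru_p)$. Insert this in \eqref{W}, multiply by $-r^{\de-1}\ov{u_p}$, and integrate. We integrate by parts the terms $\sD^2u_p$, $Y'e_p$ and $\nabla_\alpha(H^{\alpha\beta}\nabla_\beta u_p)$.

The main term is $\int r^{\de-1}(|\sD u_p|^2+V_p|u_p|^2)$. The boundary terms on the slices and on $\AA$ are bounded by integrals of $r^{\de-1}|u||\dk^{\le1}u|$, hence by $(\A\,\EE)^{1/2}$. The radial fluxes are $O(r)|\dk^{\le1}u|^2$. The remaining integrands are at most a constant times
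\[
r^{\de-1}|u|\big(|\pr u_0|+|\pr u_1|\big)+\ep r^{\de-1}\varpi_g|\dk^{\le1}u_p|^2+r^{\de-1}|u_p|\big(|F_p|+r|\dk^{\le1}N_p|\big),
\]
with the additional term $r^{\de-1}|u_1|(|\sD u_0|+|u_0|)$ when $p=1$. For the second term we used Assumption \ref{ass}(2), together with $|Y'u|\les r^{-1}|\dk^{\le1}u|$ when $s=2$.

Since $2\de+\ga\le1$, the first term contributes $O((\A\,\EE)^{1/2})$. Since $r^{\de-1}\varpi_g\le\varpi+r^{2\de-2}$, the second contributes $O(\ep\,\EE)$. The other terms are handled by Cauchy--Schwarz, first for $p=0$ and then for $p=1$. This proves \eqref{S}.

From now on put $\mathcal R=\DD+\bS+\A+\ep\,\EE$.

\subsection{Estimates for $u_0$ and $u_1$}
On $\Mt$ the directions $Y$, $\pr_r$, $\sD$ span the tangent space. Hence \eqref{T} gives
\begin{equation}\label{nondeg}
\int_{\Mt}|\pr u_p|^2\les\M[u_p]+\mathcal R,\qquad p=0,1 .
\end{equation}
As in \cite[Lemma 4.1]{MS26}, let $v_p=h_pu_p$ with $h_p=(r^2/|q|^2)^{2-p}$. Then
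\[
[P,h_p]=(\pr_rh_p)(L-\De\Lb)+O(r^{-2})(\sD,1),\qquad \frac{\pr_rh_p}{h_p}=\frac{2(2-p)a^2\cos^2\theta}{r|q|^2}.
\]
By \eqref{Zdec}, the term $-\frac{2s(2-p)}rZu_p$ of $\LL_p[u]$ equals
\[
-\frac s2\,\frac{\pr_rh_p}{h_p}(L+\De\Lb)u_p+O(r^{-1})(\sD u_p,u_p).
\]
In the equation for $v_p$ these two terms combine, and the only null derivative left is $O(r^{-1})Yu_p$. We eliminate it with \eqref{T}. Thus $(P_H-V_p)v_p=\widetilde F_p$ for $p\le1$, where
\begin{align*}
|\widetilde F_p|\les{}&|F_p|+r^{-2}|N_p|+r^{-1}\big(|\sD u_p|+|u|\big)+\ep\varpi_g|\dk^{\le1}u|\\
&+\sum_{p'<p}\big(|\pr_\tau u_{p'}|+|\sD u_{p'}|+|u_{p'}|\big).
\end{align*}
Therefore
\[
\int r^{\de-1}|\widetilde F_p|^2\les\mathcal R+\sum_{p'<p}\widehat\EE[u_{p'}].
\]
We apply Proposition \ref{prop:single} to $v_p$, whose norms are comparable to those of $u_p$. We bound $\WW[v_p,\widetilde F_p]$ by Cauchy--Schwarz and \eqref{nondeg}. Taking $p=0$ and then $p=1$, we get
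\begin{equation}\label{u01}
\widehat\EE[u_0]+\widehat\EE[u_1]\les\mathcal R .
\end{equation}

\subsection{Estimate for $u_2$}
By \eqref{Zdec} and \eqref{u01}, $\int r^{\de-1}|\LL_2[u]|^2\les\mathcal R$. We claim that
\begin{equation}\label{W2}
\WW[u_2,\LL_2[u]]\les\mathcal R+(\mathcal R\,\M[u_2])^{1/2}.
\end{equation}
The term of $\LL_2$ in $u_2$ has a real coefficient, so it gives a total derivative in $\tau$, bounded by $\A$. The term in $u_0$ is integrated by parts in $\tau$ and bounded by $\mathcal R$. The same applies to $(Z-\nabla_Z)u_1$, which is of order zero.

For the term $\nabla_Zu_1$ we follow \cite{Ma}. We replace the indicator function of $\Mt$ by $\chi_\sharp$, at the cost of $(\mathcal R\,\M[u_2])^{1/2}$. On the support of $\chi_\sharp$, equation \eqref{T} gives
\[
u_2=\nabla_eu_1+cu_1-ry^{-1}N_1,
\]
where $e$ is a real vectorfield, and $e$ and $c$ are bounded in $C^1$. The last two terms contribute $O(\mathcal R)$. For the first we use the identity
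\[
2\Re\big(\nabla_\alpha u\,\ov{\nabla_\beta\nabla_\mu u}\big)=\pr_\beta\Re\big(\nabla_\alpha u\ov{\nabla_\mu u}\big)-\pr_\alpha\Re\big(\nabla_\beta u\ov{\nabla_\mu u}\big)+\pr_\mu\Re\big(\nabla_\alpha u\ov{\nabla_\beta u}\big)+O(|u||\nabla u|).
\]
After contraction with the real vectorfields $Z,\pr_\tau,e$ and integration by parts, it bounds the contribution of $\nabla_eu_1$ by $\widehat\EE[u_1]$. This proves \eqref{W2}.

\subsection{End of the proof}
Proposition \ref{prop:single} and \eqref{W2} give $\EE[u_2]\les\mathcal R$. With \eqref{u01} and \eqref{S}, we obtain $\EE\les\DD+(\A\,\EE)^{1/2}+\ep\,\EE$. For $\ep$ small, \eqref{cond} follows from \eqref{A}.

Finally, \eqref{Zdec} and \eqref{S} give $\int r^{\de-1}|\LL_p[u]|^2\les\EE+\DD$ for every $p$. So \eqref{out} follows from Lemma \ref{lem:far}(b) and \eqref{cond}.\qed

\section{Low frequency estimates in Kerr}\label{sec:low}

\subsection{Mode stability}
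Consider a separated solution $\psi=e^{-i\om v+i\mathsf m\phi_+}S(\theta)R(r)$ of the Teukolsky equation, with $\mathcal O\psi=-\lambda\psi$. Setting $\mathsf k=(r^2+a^2)\om-a\mathsf m$, the radial equation is
\begin{equation}\label{rad}
\De R''+\big((1-s)\De'-2i\mathsf k\big)R'-\big(i(2-4s)\om r+\lambda+s\big)R=0 .
\end{equation}
For $\om\ne0$ it has two solutions with differentiable asymptotic expansions as $r\to\infty$. Their leading behavior is
\[
\psi\sim e^{-i\om\tau}r^{-1}\quad\text{(outgoing)},\qquad \psi\sim e^{-i\om\tau}e^{-2i\om r_*}r^{2s-1}\quad\text{(incoming)}.
\]
We use the following theorem, due to \cite{Wh,AMPW}; see \cite[Theorem 1.1]{TdC}. It is also contained in the invertibility statement of \cite[Proposition 7.2]{Mi}.

\begin{theorem}\label{thm:mode}
Let $|a|<m$, $\Im\om\ge0$ and $\om\neq0$. A separated solution that is smooth at $r=r_+$ and outgoing vanishes in $r>r_+$.
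\end{theorem}

Write $\mathbb P(\om)v=e^{i\om\tau}\mathbb P(e^{-i\om\tau}v)$.

\begin{lemma}\label{lem:mode}
Let $\Im\om\ge0$. If $\mathbb P(\om)v=0$ in the sense of distributions and $\sup_R\|v\|_R<\infty$, then $v=0$.
\end{lemma}

\begin{proof}
\step1 \emph{Separation.} We may assume that $\pr_\phi v=i\mathsf mv$. On such functions, with $\pr_t=-i\om$, the operator $\mathcal O$ is the spin-weighted Laplacian plus a bounded multiplication operator. By Keldysh's theorem \cite[Chapter V]{GK}, the root vectors of its adjoint are complete. So if $v\ne0$, one of its finite rank Riesz projections is nonzero. The operator $\mathcal O$ commutes with $\mathbb P(\om)$. Applying a suitable power of $\mathcal O+\lambda$, we may assume that $v$ is separated with eigenvalue $-\lambda$. The radial part still satisfies the bounds near $r_+$ and near infinity.

\step2 \emph{Regularity at the horizon.} In ingoing coordinates, the three wave equations give
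\[
(\De U')'-2i\mathsf kU'=C(r)U
\]
for the radial part $U\in\mathbb C^3$, with $C$ smooth. Let $x=r-r_+$ and $\beta_0=2i\mathsf k(r_+)/\De'(r_+)$, so that $\Re\beta_0\le0$. With a smooth nonvanishing integrating factor $e$, the equation becomes $x(eU')'+(1-\beta_0)eU'=\widetilde CU$. On each side of $x=0$, therefore,
\[
(eU')(x)=c_\pm|x|^{\beta_0-1}+\int_0^1t^{-\beta_0}(\widetilde CU)(tx)\,dt .
\]
Since $U\in H^1$, we have $c_\pm=0$. This Volterra equation shows that $U$ is smooth across $r_+$ and is determined by $U(r_+)$. So it is enough to prove that $u_0=0$ for $r>r_+$, because \eqref{T} then gives $u_1=u_2=0$ there.

\step3 \emph{The function $\psi$ of \eqref{psi} is smooth at $r_+$.} This is clear for $s=2$. For $s=-2$ we must show that $u_0$ vanishes to second order at $r_+$.

Suppose first that $\mathsf k(r_+)\ne0$. We have $L=\De\pr_r-2i\mathsf k$, so the two equations \eqref{T} give $u_0=u_1=0$ at $r_+$. Differentiating the first gives $(\De'-2i\mathsf k)\pr_ru_0=0$ at $r_+$. The factor has positive real part, so $\pr_ru_0=0$ at $r_+$.

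Suppose now that $\mathsf k(r_+)=0$. Then $\om$ and $\lambda$ are real, and $\mathsf k/\De$ is smooth. The function $\Phi=\De^2R\exp(-2i\int\mathsf k/\De)$ is smooth at $r_+$. By \eqref{rad}, with $\mu=\lambda+2$, it solves
\begin{equation}\label{Phi}
\De\Phi''+(2i\mathsf k-\De')\Phi'-(6i\om r+\mu)\Phi=0 .
\end{equation}
Evaluate \eqref{Phi} and its derivative at $r_+$:
\[
(\mu+6i\om r_+)\Phi+\De'\Phi'=0,\qquad 6i\om\Phi+(\mu+2+2i\om r_+)\Phi'=0 .
\]
The determinant of this system is
\[
\mu(\mu+2)-12\om^2r_+^2+4i\om(2r_+\mu+3m).
\]
If $\om\ne0$ and the imaginary part vanishes, then $\mu=-3m/(2r_+)\in(-2,0)$, and the real part is negative. If $\om=0$, then $\mu=(l-1)(l+2)$ for an integer $l\ge2$, and the determinant is positive. In all cases $\Phi(r_+)=\Phi'(r_+)=0$, as required.

\step4 \emph{The case $\om\ne0$.} The incoming solution gives $v_p\sim cr^{-1}e^{-2i\om r_*}$ with $c\ne0$. Here $p=0$ if $s=2$, and $p=2$ if $s=-2$, by \eqref{T}. This is incompatible with $\int^\infty r|\pr_rv_p|^2dr<\infty$, a bound that the outgoing solution satisfies. So $\psi$ is outgoing, and it vanishes by Theorem \ref{thm:mode}.

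\step5 \emph{The case $\om=0$.} Now $\lambda=l(l+1)-4$ with $l\ge2$. The operator in \eqref{rad} acts triangularly on polynomials, with diagonal entry $(j-l-s)(j+l+1-s)$ in degree $j$. So it annihilates a polynomial of degree exactly $l+s$.

The solutions of \eqref{rad} that are smooth at $r_+$ form a line. Indeed, the Taylor coefficients at $r_+$ are determined recursively by $R(r_+)$, unless $s=2$ and $a\mathsf m=0$. In that case \eqref{rad} coincides with \eqref{Phi}, so $R(r_+)=R'(r_+)=0$, and the recursion starts from $R''(r_+)$.

Hence $R$ is a multiple of the polynomial, and $v_0\sim cr^{l-2}$ by \eqref{psi}. The bound $\int^\infty r^{-1}|v_0|^2dr<\infty$ forces $c=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}
For $R\ge R_1$, interpolation gives $\|v\|^2_{L^2(r\le R_1)}\les\|v\|_R\|v\|_*$. So there is $\om_0=\om_0(\eta)$ such that
\begin{equation}\label{hi}
\|v\|^2_{L^2(r\le R_1)}\le\eta\big(\|v\|_R^2+|\om|^2\|v\|_*^2\big)\qquad\text{for }|\om|\ge\om_0 .
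\end{equation}
We claim that there are $R$ and $C$ such that
\begin{equation}\label{lo}
\|v\|^2_{L^2(r\le R_1)}\le\eta\|v\|_R^2+C\|\mathbb P(\om)v\|^2_{H^{-1}(r_0<r<R)}\qquad\text{for }|\om|\le\om_0,\ \Im\om\ge0 .
\end{equation}
Otherwise there are $\om_j\to\om$ and $v^j$ with
\[
\|v^j\|_{L^2(r\le R_1)}=1,\qquad \|v^j\|_j^2\le\eta^{-1},\qquad \|\mathbb P(\om_j)v^j\|_{H^{-1}(r_0<r<j)}\to0 .
\]
The norm $\|\cdot\|_R$ controls the $H^{1/2}$ norm on $r\le R$. So a subsequence converges weakly for each of these norms, and strongly in $L^2(r\le R_1)$. The limit $v$ is nonzero, and it satisfies $\mathbb P(\om)v=0$ and $\sup_R\|v\|_R^2\le\eta^{-1}$. This contradicts Lemma \ref{lem:mode}, and proves \eqref{lo}.

Now let $v=\hat u(\om)=\int e^{i\om\tau}u\,d\tau$ with $\Im\om=\kappa$. For $|\om|\le\om_0$,
\[
\|\mathbb P(\om)v\|_{H^{-1}(r_0<r<R)}\les_{\om_0,R}\|(\hat f,\hat b)(\om)\|_{L^2(r\le R)} .
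\]
Integrating \eqref{hi} and \eqref{lo} in $\Re\om$ and applying Plancherel's theorem proves the proposition.\qed

\section{Proofs of Theorem \ref{thm:MS} and Proposition \ref{prop:sharp}}\label{sec:last}

\subsection{Proof of Theorem \ref{thm:MS}}
We use the notation of \cite{MS26}. The estimate becomes weaker as $\de$ increases, so we may assume $\de\le\frac13$. We may also assume that the right-hand side of \eqref{eq:MS} is finite. The local energy estimates of \cite[Section 6.5]{MS26} then give the finiteness required in Theorem \ref{thm:main}.

\step1 \emph{Reduction to \eqref{W}--\eqref{T}.} Let $\Omega_i$ and $\Omega^i_K$ be the regular triplets of the spacetime and of Kerr. By \cite[Section 3.2]{MS26}, $\phi_s^{(p)}(\Omega_i,\Omega_j)\,\Omega_K^i\otimes\Omega_K^j$ is a horizontal tensor in Kerr of the same type and norm as $\phi_s^{(p)}$. We identify it with a spin-weighted function $v_p$ as in \cite[Section 4.2]{MS26}, and put $u_p=h_p^{-1}v_p$.

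With $\varpi\simeq\tau^{-1-\de_{\rm dec}}$, the assumptions of \cite{MS26} give
\[
|r\,\dk^{\le15}\Ga_b|\les\ep\varpi,\qquad |r^2\dk^{\le15}\Ga_g|\les\ep\varpi_g .
\]
They also give
\[
\check{\mathbf g}^{rr}=r\Ga_b,\quad \check{\mathbf g}^{ra}=\Ga_b,\quad \check{\mathbf g}^{ab}=r^{-1}\Ga_g,\quad \check{\mathbf g}^{r\tau}=r\Ga_g,\quad \check{\mathbf g}^{\tau\tau}=\Ga_g,\quad \check{\mathbf g}^{\tau a}=\Ga_g .
\]
So $H=|q|^2\check{\mathbf g}$ satisfies Assumption \ref{ass}(1), up to a constant factor in $\ep$. The real vectorfields $e_3$ and $e_4$ differ from their Kerr values by $r\Ga_g\dk$ and $\Ga_g\dk$. The connection coefficients $M^j_{i\alpha}$ differ from theirs by $\Ga_g$ in the direction $e_4$, and by $\Ga_b$ in the other directions. Hence the transport equations take the form \eqref{T} under Assumption \ref{ass}(2), and $N_p$ is a multiple of $\mathbf N^{(p)}_{T,s}$ by a factor that is bounded with its $\dk$ derivatives.

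In the wave equations, the perturbations of the connection and of the volume form contribute $\dk^{\le1}\Ga_g\cdot\dk^{\le1}u$. Undoing the conjugation by $h_p$ of Section \ref{sec:system}, we obtain \eqref{W} with
\[
F_p=|q|^2h_p^{-1}\mathbf N^{(p)}_{W,s}+O(r^{-2})N_p+O(\ep\varpi_g)|\dk^{\le1}u| ,
\]
where the middle term is absent for $p=2$.

\step2 \emph{The case $k=0$.} Apply Theorem \ref{thm:main} and Remark \ref{rem:main}. The two alternatives in \eqref{work}, together with $\|F\|^2_{L^1_\tau L^2}\les\int\tau^{1+\de}|F|^2$, correspond to the two alternatives in the definition of $\mathcal N_\de$. We deduce \eqref{eq:MS} with $k=0$, except for the flux through null infinity.

By \cite[Proposition 7.8]{MS26}, that flux is bounded by the right-hand side of \eqref{eq:MS} plus the Morawetz norm on a fixed bounded range of $r$. This norm is now under control.

\step3 \emph{The case $1\le k\le14$.} If $\tau_2\le\tau_1+10$, the estimate follows from the local energy estimates. Otherwise, let $\psi_s^{(p)}$ be the extensions to the interval $I_{N_0}$ constructed in \cite[Proposition 7.5]{MS26}. Theorem 7.6 and Proposition 7.8 of \cite{MS26} are combined in Step 1 of Section 7.3 of that paper. For $s=\pm2$ and $k\le14$, and with no hypothesis on $\underline A$, they bound the left-hand side of \eqref{eq:MS} by its right-hand side plus
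\[
\sum_{p=0}^2\Big(\EMF[\phi_s^{(p)}](\tau_1,\tau_2)+\EMF[\psi_s^{(p)}](I_{N_0})\Big).
\]
By \cite[Proposition 7.5 and Theorem 7.10]{MS26}, the sum of the second terms is bounded by the sum of the first terms plus $\sum_p\int r^{1+\de}|\mathbf N^{(p)}_{W,s}|^2$. The first terms were bounded in Step 2.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Take a circular null geodesic $r=r_c$, $\theta=\pi/2$, $\phi=\Omega t$ of Kerr with $\Omega>0$. Its covector is $\xi=\lambda(d\phi-\Omega\,dt)$ with $\lambda>0$. Let $\chi(r)$ be a cut-off supported in $\Mt$ and equal to $1$ near $r_c$, and set
\[
H_1=-\varpi(t)\chi(r)\sin\theta\,\sin(\phi-\Omega t)\;\pr_t\otimes\pr_t .
\]
Along the orbit $H_1$ vanishes, and the differential of its coefficient is $-\varpi(d\phi-\Omega\,dt)$. So the orbit is still a null geodesic for $G+\ep H_1$, and its covector has the same form. Hamilton's equations give $\dot\lambda=\frac12\ep\varpi\Omega^2\lambda^2$, while $\dot t$ is a positive constant times $\lambda$. Hence
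\[
\lambda(t)=\lambda(1)\exp\Big(c\,\ep\int_1^t\varpi\Big)\longrightarrow\infty .
\]

Fix $\tau_2$, and let $w_j=j^{-1/4}Ae^{ij\varphi}$ be Gaussian beams for $P_H$ along this geodesic on $[1,\tau_2]$, see \cite{Sb}. The self-adjoint first order terms of $P$ affect only the argument of $A$ on the geodesic. As $j\to\infty$ we have $\|w_j\|_{L^2}+\|P_Hw_j\|_{L^2}\to0$. By the energy characterization of \cite{Sb}, $\E[w_j](\tau)$ is asymptotically comparable to $\lambda(\tau)$, with constants independent of $\tau_2$.

Near the geodesic $Y\varphi\ne0$, because $\rho,\sigma>0$ on $\Ga$. Define
\[
u_2=w_j,\qquad u_p=\frac{y}{ijr^2\,Y\varphi}\,u_{p+1},\quad p=1,0,
\]
and define $F_p$, $N_p$ by \eqref{W}--\eqref{T}. Then $F_p$ and $\dk^{\le1}N_p$ tend to zero in $L^2$, and the energies of $u_0$ and $u_1$ tend to zero. So $\DD=\E[w_j](1)+o(1)$, and
\[
\liminf_{j\to\infty}\frac{\E[u_2](\tau_2)}{\DD}\gtrsim\frac{\lambda(\tau_2)}{\lambda(1)},
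\]
which is unbounded in $\tau_2$.\qed

\end{document}
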